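# Classification of Supermetallic and Trapped States in Periodically Kicked Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lattice kicked by a commensurate cosine potential is shown to support exactly free or exactly trapped motion only for a short list of spatial periods. For any periodic kick, a quasienergy band that is an entire function of the Bloch index is either flat or the free cosine. For the cosine kick of period $q$, *super metallic* bands exist only for $q=2,3,4,6$ and *flat* bands only for $q=2,4,6,8$, at kick strengths that we determine. At $q=6$ and $8$, trapped states coexist with ballistic ones. For all other parameters the spectrum is purely absolutely continuous and every localized wave packet disperses. The classification holds at every nonzero hopping strength.

---

Periodic driving can give a lattice band structures that have no static counterpart [1]. The two extremes are a particle that moves as if the potential were absent and a particle that does not move at all. The second is familiar from quantum antiresonance [2] and from chains kicked by $\pi$ on one sublattice [3].

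Satija and Sundaram [4] found both tendencies in a kicked superlattice with modulation $\sigma=1/q$. They identified super metallic resonances, where the bands merge into one cosine, and suggested on numerical evidence that these occur for every $\sigma$. At $\sigma=1/3$ they also observed anti-resonant trapped states and partially flattened bands. Their system is the kicked Harper model at rational Planck constant. For that model, Wang *et al.* [5] reported an absence of flat bands at odd numerator and denominator, based on numerics and a three-band calculation. The closest theorem is Guarneri's [6], which excludes flat bands at primitive resonances of the kicked rotor. We borrow his continuation in the Bloch index, but the rest of his argument needs the rotor's quadratic phase.

Here we settle both questions for every rational $\sigma$ and all coupling strengths. The resonances turn out to be exceptional, and are only approximate at $\sigma=1/5$. Permanent trapping is impossible at $\sigma=1/3$, but occurs in two families at periods six and eight. The main new tool is that a flat band must survive when the hopping is replaced by arbitrary hoppings whose ranges are coprime to $q$.

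The kicked lattice is described by

$$H(t)=H_0+V\sum_n\delta(t-n),\qquad H_0=\frac J2(S+S^{-1}),\qquad V_m=Kx_m,\quad x_m=\cos 2\pi\sigma m .$$

Here $(S\psi)_m=\psi_{m+1}$, $\sigma=p/q$ is in lowest terms, $q\ge2$, and $J,K\neq0$. Our $K$ is the $\bar K$ of Ref. [4], whose explicit formulas correspond to $J=K$. One period of the drive gives $U=De^{-iH_0}$, where $D$ is diagonal with entries $d_m=e^{-iV_m}$. At Bloch index $k$ this reduces to the matrix

$$U(k)=D\exp\left[-\tfrac{iJ}{2}\left(e^{ik}S+e^{-ik}S^{-1}\right)\right]$$

on the ring $\mathbb Z_q$. Its eigenvalues $e^{-i\omega(k)}$ and eigenprojections can be chosen analytic for real $k$ [7]. A *band* is one such branch, followed through the extended zone.

For $q=2$ the trace gives $\cos\omega=\cos K\cos(J\cos k)$. The bands are cosines when $\sin K=0$, and are flat exactly when $\cos K=0$. In general we call a band *super metallic* if $e^{-i\omega(k)}$ is a nonconstant entire function. This generous definition includes every Lissajous curve of Ref. [4] and every dispersive band with effective hopping of finite range.

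**Theorem 1.** *For any real $q$-periodic $V$, a super metallic band exists if and only if $D$ is a multiple of the identity. The bands are then $\omega=V_0+J\cos(k+2\pi j/q)$.*

**Theorem 2.** *For the cosine kick, super metallic and flat bands occur exactly as follows.*

| $q$ | super metallic | flat |
|---|---|---|
| 2 | $K\in\pi\mathbb Z$ | $K$ an odd multiple of $\pi/2$ |
| 3 | $K\in\frac{4\pi}3\mathbb Z$ | never |
| 4 | $K\in2\pi\mathbb Z$ | $K$ an odd multiple of $\pi$ |
| 6 | $K\in4\pi\mathbb Z$ | $K$ an odd multiple of $\pi$ |
| 8 | never | $K$ an odd multiple of $\sqrt2\,\pi$ |
| all others | never | never |

We begin with the resonances. Theorem 1 is a driven counterpart of the geometric Borg theorem for static lattices [8]. To prove it, put $\zeta=e^{2\pi i/q}$. For $I\subset\mathbb Z_q$, let $C_I$ be the principal minor of $D$ in the plane-wave basis, and let $\zeta_I=\sum_{j\in I}\zeta^j$. Then

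$$\det(\lambda-U(k))=\sum_I(-1)^{|I|}\lambda^{q-|I|}C_I\,e^{-iJ\,\mathrm{Re}(\zeta_Ie^{ik})},\tag{1}$$

with the real part continued analytically from real $k$.

An entire band has no zeros, since $U(k)$ is invertible, so $\omega$ is entire. By Borel's theorem [9], exponentials of entire functions with pairwise nonconstant differences are linearly independent. The term $I=\emptyset$ in (1) must therefore cancel against another term. This forces $e^{-i\omega}=\lambda e^{-iJ\,\mathrm{Re}(we^{ik})}$ with constants $\lambda$ and $w$. A second use of Borel's theorem gives

$$\sum_{I:\ \zeta_I-|I|w=u}(-\lambda)^{-|I|}C_I=0\qquad\text{for every }u\in\mathbb C.\tag{2}$$

These conditions do not contain $J$, so the band persists as $J\to0$. Hence the set

$$E=\{m\in\mathbb Z_q:\ d_m=\lambda\}$$

is nonempty. By first-order perturbation theory, $\mathrm{Re}(we^{ik})$ is an eigenvalue of $\frac12(e^{ik}S+e^{-ik}S^{-1})$ restricted to $E$. If $E$ is not the whole ring, a gauge transformation removes $k$ from this restriction, so $w=0$ and the band is flat. This proves Theorem 1, the converse being immediate.

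For the cosine kick, the distance from resonance is measured by

$$\delta(K)=\max_m\mathrm{dist}(V_m-V_0,2\pi\mathbb Z).$$

Put $\xi=2x_1$ and $s=K(1-x_1)/2\pi$. The ratio $(1-x_m)/(1-x_1)$ is a monic integer polynomial of degree $m-1$ in $\xi$. Thus $\delta=0$ exactly when $s\,\mathbb Z[\xi]\subset\mathbb Z$. For $q=2,3,4,6$, the number $\xi$ is an integer and the condition is $s\in\mathbb Z$. For all other $q$, it is an algebraic integer of degree $\nu=\varphi(q)/2\ge2$, with $\varphi$ Euler's function, and there is no solution. This gives the super metallic column of Theorem 2.

The missing resonances survive as approximate ones. When $\nu\geq2$, $\delta(K)$ is comparable to $\max_{0\le j<\nu}\mathrm{dist}(s\xi^j,\mathbb Z)$. For integers $N$, Dirichlet's theorem makes $\max_j\mathrm{dist}(N\xi^j,\mathbb Z)\le N^{-1/(\nu-1)}$ infinitely often. Since the $\xi^j$ form a basis of a real number field, this maximum always exceeds a fixed multiple of $N^{-1/(\nu-1)}$ [10]. Therefore

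$$0<\liminf_{K\to\infty}K^{1/(\nu-1)}\,\delta(K)<\infty .$$

Because $\|U-e^{-iV_0}e^{-iH_0}\|\le\delta$, the bands at such $K$ are close to a cosine without being one. This is consistent with the numerical observation at $\sigma=1/5$ [4].

The exact resonances are also the global maxima of transport. Let $X^2$ be the mean square displacement after $T$ kicks, divided by $T^2$ and averaged over single-site initial states. For every even $T$ and every periodic kick,

$$X^2\le\frac{J^2}{2q}\sum_{m=0}^{q-1}\cos^2\frac{V_{m+1}-V_m}{2}.\tag{3}$$

Indeed, with $\hat m$ the position operator, the displacement is $\sum_{t<T}U^{-t}\mathcal JU^t$, where $\mathcal J=i[H_0,\hat m]$. Each consecutive pair of terms is unitarily equivalent to $\mathcal J+D^{-1}\mathcal JD$. The nonzero entries of this operator have moduli $|J\cos\frac12(V_{m+1}-V_m)|$. The triangle inequality for the Hilbert–Schmidt norm per site gives (3). The free value $J^2/2$ is thus attained exactly at resonance.

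We turn to trapped states, and first construct the flat bands in the table. For even $q$ write $h=q/2$ and $\Gamma=\mathrm{diag}((-1)^m)$. Since $\Gamma$ anticommutes with the hopping, $W=\Gamma D^{-1}U(k)$ satisfies $W^2=1$. Its trace is an integer continuous in $J$, hence zero, so both eigenspaces have dimension $h$.

Suppose that $(-1)^md_m$ takes the same value $\mu$ on $n>h$ sites. Each eigenspace of $W$ then contains at least $n-h$ independent vectors supported on those sites. As $U(k)=D\Gamma W$, these are eigenvectors with eigenvalues $\pm\mu$. The dimension count resembles Lieb's sublattice argument [11]. At the tabulated strengths:

- For $q=2$ and $4$, all sites qualify and all bands are flat.
- For $q=6$, the sites $\pm1,\pm2$ qualify and at least two bands are flat.
- For $q=8$, the sites $\pm1,\pm2,\pm3$ qualify and at least four bands are flat.

In the last two cases $\sum_md_m$ equals $-2$ and $2\cos K-2\neq0$, respectively. Hence $\mathrm{tr}\,U(k)$ is not constant, and dispersive bands coexist with the flat ones.

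It remains to show that there are no other flat bands. Suppose that $\lambda=e^{-i\omega}$ is one, with $q\ge3$. By the above, $E$ is a nonempty proper subset of the ring, and $E=-E$. Call $r$ a *unit* if it is coprime to $q$, and let

$$A=\sum_{r\ \mathrm{unit}}a_rS^r$$

with arbitrary complex $a_r$. The sum of the plane-wave eigenvalues of $A$ over $I$ is $\sum_ra_r\sum_{j\in I}\zeta^{jr}$. The inner sum is a Galois conjugate of $\zeta_I$, so it depends only on $\zeta_I$. Equation (2) with $w=0$ therefore implies

$$\det(\lambda-De^{-2iA})=0\qquad\text{for all }a_r .$$

We now use the tangent mapping of Ref. [12]. Put $F=\tan A$, and let $c$ be diagonal with

$$c_m=\cot\tfrac12(V_m-\omega)\ \text{ for }m\notin E,\qquad c_m=0\ \text{ for }m\in E .$$

Off $E$, $c_m$ vanishes exactly when $d_m=-\lambda$. Row $m$ of $(\lambda-De^{-2iA})(1+iF)$ is a nonzero multiple of row $m$ of $F$ if $m\in E$, and of $1+cF$ otherwise. Eliminating the sites outside $E$ gives, for small $a_r$,

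$$\det M\equiv0,\qquad M=\left[F(1+cF)^{-1}\right]_{EE}=\left[A-AcA+AcAcA+\tfrac13A^3+\cdots\right]_{EE}.\tag{4}$$

Relabeling site $mr$ as $m$, for a unit $r$, replaces $p$ by $pr$ and preserves (4). We call the pair $\pm r$ a *frame*; there are $\nu$ frames. For even $q$ we may also translate by $h$, which only changes the sign of $K$. Three specializations of (4) suffice.

**Test 1.** Keep only $a_r=a_{-r}$, and cut $E$ into maximal *runs* $m,m+r,m+2r,\dots$. The first-order term $A_{EE}$ is invertible on runs of even length and has one null vector on each odd run. A flat band requires this kernel to be nonzero and the compression of $AcA$ to it to be singular.

Suppose all odd runs are single sites. The compression is then tridiagonal along chains of sites spaced by $2r$. An open chain, interlaced by sites where $c$ takes the values $w_0,\dots,w_\ell$, contributes the determinant

$$e(w_0,\dots,w_\ell)=\sum_i\prod_{j\ne i}w_j .$$

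Call two single sites $n\pm r$ *linked* if $c_n\neq0$. An unlinked site $m$ contributes $c_{m+r}+c_{m-r}$, and a chain consisting of $\pm r$ contributes $c_{2r}(c_{2r}+2c_0)$.

**Test 2.** Put $a_r=\epsilon^rb_r$ for $0<r<q$, and cut the ring into *arcs* between consecutive sites of $E$. The entry $M_{mm'}$ is of order $\epsilon^L$, where $L\in\{1,\dots,q\}$ is the forward distance from $m$ to $m'$. Only the cyclic shift of $E$ contributes to $\det M$ at order $\epsilon^q$. That coefficient is a product of polynomials in $b$, one per arc. A flat band requires a *blocked* arc, one whose polynomial vanishes identically.

By (4), an arc from $m$ to $m+L$ is not blocked in any of these cases:

- $L=1$.
- $L=r+r'$ for positive units with $c_{m+r}+c_{m+r'}\ne0$, as the coefficient of $b_rb_{r'}$ shows.
- $L=3$ and $c_{m+1}c_{m+2}\neq-\frac13$, as the coefficient of $b_1^3$ shows.

In particular, suppose $c$ has no zero in the arc and is symmetric about its midpoint. Then the arc is not blocked if $L$ is a sum of two positive units. This includes $L=2$.

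**Test 3.** Let $4\mid q$ and $\lambda=\pm1$, so that $E+h=E$ and $c_{m+h}=-c_m$. Let $\bar E$ be $E$ modulo $h$, and suppose no two of its sites differ by $r$. Keep the four variables $a_{\pm r},a_{h\pm r}$. Then $A_{EE}=0$, and $\det(AcA)_{EE}$ factorizes over the chains of $\bar E$ with spacing $2r$. The factor of an open chain vanishes identically only if

$$e(w_0,w_1,w_2,\dots)=0\quad\text{and}\quad e(w_0,-w_1,w_2,\dots)=0.\tag{5}$$

The first condition comes from keeping $a_{\pm r}$ alone. For the second, set $a_r=a_{h-r}=1$ and the other two variables to zero. On the chain and its translate by $h$, the matrix becomes

$$\begin{pmatrix}Y&Z\\-Z&-Y\end{pmatrix},\qquad Y_{i,i+1}=-Y_{i+1,i}=w_i,\qquad Z_{ii}=w_i-w_{i-1}.$$

Its determinant is $\pm\det(Y+Z)^2$. Multiplying row $i$ of $Y+Z$ by $(-1)^i$ yields the alternating expression in (5).

The tests dispose of $q=3,4,6$ directly.

- For $q=3$, the set $E=\{\pm1\}$ is an even run. If $E=\{0\}$, Test 1 gives $c_1=0$, and then the arc of length 3 is not blocked.
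- For $q=4$ and $e^{iK}\neq\pm1$, no $c_m$ vanishes off $E$. Test 1 excludes $E=\{0\}$ and $\{2\}$, and Test 2 excludes $\{\pm1\}$.
- For $q=6$, we have $(d_0,d_1,d_2,d_3)=(z^2,z,z^{-1},z^{-2})$ with $z=e^{-iK/2}\neq1$. Suppose $z\ne\pm i$, and work up to translation by 3.
  - If $z=-1$, then $E$ consists of even runs or equals $\{0,3\}$, whose arcs are not blocked.
  - If $z^3=1$, then $E=\{0,\pm2\}$ and no arc is blocked.
  - Otherwise $E=\{0\}$, excluded by $c_1\ne0$, or $E=\{\pm1\}$. In the latter case $c_0=\cot(K/4)$ and $c_2=-\cot(K/2)\ne0$. Test 1 demands $c_2=-2c_0$, that is $3c_0^2=-1$, which is impossible.

From now on $\nu\ge2$, so $x_r$ is irrational for every unit $r$. We need three arithmetic facts. Call two distinct values of $x_m$ *special* if they are opposite or both rational.

**(a)** *If $x_a,x_b$ are distinct and not special, an algebraic integer that is a rational multiple of $2(x_a-x_b)$ is an integer multiple of it.*

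Up to a root of unity, $2(x_a-x_b)=(1-\eta_+)(1-\eta_-)$ with $\eta_\pm=e^{2\pi i\sigma(a\pm b)}\neq1$. For a root of unity $\eta$ of order $n>1$ and a prime $\ell$, the $\ell$-adic valuation of $1-\eta$ is $1/\varphi(n)$ if $n$ is a power of $\ell$, and zero otherwise [13]. So the product is divisible by a rational prime only if one order is 2, or both are 3, or both are 4. Each possibility makes the pair special.

**(b)** *Three distinct values with commensurate differences are all rational, or are $0,\pm x$.*

This also follows from Ref. [14], but (a) gives it directly. The outer two values must be special, because a smaller difference cannot be an integer multiple of theirs. If they are rational, so is the middle one. Otherwise they are $\pm x$ with $x$ irrational. Then (a) makes the two inner differences integer multiples of each other, so the middle value is 0.

In particular, (b) applies to the values at any three sites where $d_m=\pm\lambda$. Write $\mathcal X=\{x_m:m\in E\}$.

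**(c)** *Let $m\in E$ with $x_m\neq0$ and $m\pm r\notin E$. Then $c_{m+r}+c_{m-r}$ vanishes in at most one frame, and in none if $\mathcal X$ contains a second value.*

Vanishing means $Kx_m(1-x_r)\in\pi\mathbb Z$. Two such frames would violate (b) for $1,x_r,x_{r'}$.

If $y\in\mathcal X$ is a second value, then $x_m(1-x_r)$ is a rational multiple of $x_m-y$. For a special pair this makes $x_r$ rational, which is false. Otherwise (a) gives $2x_m(1-x_r)=N(x_m-y)$ with a nonzero integer $N$. Conjugate this equation so that $x_r$ becomes $\cos\theta$, where $\theta=2\pi/q$. Writing $m=\pm jr$ and $y=x_{j'r}$ with $0\le j,j'\le q/2$, we get

$$|\cos j\theta-\cos j'\theta|\le2(1-\cos\theta).$$

Consecutive cosines differ by at least $1-\cos\theta$, with equality only at the ends of the range. Since $q\geq5$, this forces $|j-j'|=1$, contradicting $m\pm r\notin E$.

Call a frame *clean* if all its odd runs are single sites and none are linked. If $0\notin\mathcal X$, then by Test 1 and (c), two clean frames exclude a flat band. One suffices if $|\mathcal X|\ge2$.

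A link needs $2r\equiv\pm\Delta$ for some difference $\Delta$ of sites in $E$. Each $\Delta$ spoils at most one frame if $4\nmid q$, and at most two if $4\mid q$. We have $\nu=2$ for $q=5,8,10,12$. For all other $q$ under consideration $\nu\ge3$, and $\nu\geq4$ when $4\mid q$.

**Case 1: $\mathcal X$ is a single nonzero value.** Here $E=\{\pm a\}$, and only $\Delta=2a$ can spoil a frame. Two clean frames remain unless $q=5,8,10,12$ and, after relabeling, $E=\{\pm1\}$. For $q=5$ this set is an even run in frame 2. For the other three, frame 1 gives $c_2(c_2+2c_0)=0$.

For $q=8,12$, the arcs have lengths $2$ and $2(h-1)$, so Test 2 gives $c_0c_h=0$. Translation by $h$ and the frame $h-1$ interchange the two possibilities, so we may take $c_0=0$. Then $c_2=0$, and $x_0,x_1,x_2$ violate (b).

For $q=10$, the arcs have lengths $2$ and $1+7$, so $c_0=0$ or $c_2=0$. Either way $c_2=0$. Frame 3 then gives $c_4=0$, and $x_1,x_2,x_4$ violate (b).

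**Case 2: $|\mathcal X|\ge2$ and $0\notin\mathcal X$.** Sites $n\pm r$ with opposite values are never linked. Indeed $x_{n+r}+x_{n-r}=2x_nx_r$ gives $x_n=0$, while opposite values force $\lambda=-1$, so $c_n=0$.

Suppose first that all values are rational. The sites of $E$ are then multiples of $q/\gcd(q,6)$. This number is at least 3 unless $q=12$, so every frame is clean. For $q=12$ a link would join the values $\pm1$ and $\pm\frac12$ of equal sign. That forces $K\in4\pi\mathbb Z$ and $0\in\mathcal X$, which is excluded.

Suppose next that $4\mid q$ and $\mathcal X=\{\pm x_a\}$ with $x_a$ irrational. Only $\Delta=2a$ can spoil a frame, which leaves $q=8,12$ with $E$ the set of units. For $q=8$, the condition $\lambda=-1$ is the entry in the table. For $q=12$, Eq. (5) gives $c_2(c_2\pm2c_0)=0$ for both signs. Hence $c_2=0$, violating (b).

In all remaining situations, (b) shows that $E=\{\pm a,\pm b\}$ carries exactly two values and that $c$ has no zero off $E$. There are three subcases.

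*(i) One of $a\pm b$ is a unit $r$.* In frame $r$ all runs are even, unless $E=\{o,o\pm r\}$ with $o=0$ or $h$. In that event the null vector $(1,0,-1)$ gives $2c_{o+2r}\ne0$. Test 1 excludes both.

This subcase always applies for $q=5$. It also always applies for $q=8,12$, where one of $a,b$ is a unit and the other is even.

*(ii) Neither of $a\pm b$ is a unit or twice a unit.* This cannot happen for $q=10$, since $a\pm b\equiv5$ would make both values rational. Only $\Delta=2a,2b$ can spoil frames, so a clean frame exists unless $4\mid q$ and both $a,b$ are units.

In that event frame $a$ links only $\pm a$, so Test 1 and (c) give $c_{2a}=-2c_0$. Likewise $c_{2b}=-2c_0$. Therefore

$$x_{2a}-x_{2b}=2(x_a-x_b)(x_a+x_b)$$

is commensurate with $x_a-x_b$, and $x_a+x_b$ is rational. The primitive $q$th roots of unity sum to zero because $q$ is not squarefree. Averaging over conjugates gives $x_a+x_b=0$, which was treated above.

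*(iii) Neither of $a\pm b$ is a unit, but one is twice a unit.* Now $q$ is even, and we may relabel so that $b=a+2$.

If $q$ has two distinct odd prime factors, we count frames. Of the four differences $2a,2b,a\pm b$, at most three can be twice a unit when $3\mid q$ or $4\mid q$. For $q=30$, at most three of the four frames are spoiled. For larger $q$ with $4\nmid q$, at most four of $\nu\ge6$ are spoiled. For $4\mid q$, at most six of $\nu\ge8$ are spoiled. A clean frame always remains.

If $q$ has at most one odd prime factor, we use Test 2. Every arc has length 2 or is symmetric with even length $L$. One of $1+(L-1)$, $3+(L-3)$, $5+(L-5)$ expresses $L$ as a sum of two positive units, except when $3\mid q$ and $L=4$. So we may assume $3\mid q$ and, after translation, $E=\{\pm2,\pm4\}$.

Only $\Delta=2,4,8$ can then spoil frames. They spoil at most two if $4\mid q$, and at most three otherwise. This leaves $q=18$, where translation by 9 gives $E=\{\pm5,\pm7\}$. Frames 5 and 7 link only $\pm5$ and $\pm7$, respectively. The argument of (ii) then gives $x_5+x_7=0$, which is false.

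**Case 3: $0\in\mathcal X$.** Then $4\mid q$ and $\lambda=1$. Move the origin to $q/4$, so that $V_m=\pm K\sin m\alpha$ with $\alpha=2\pi\sigma$, and $c_{-m}=-c_m$. Call a site of $\bar E$ *isolated* if no other lies at distance $r$ or $2r$ modulo $h$. By (5), an isolated site $m$ contributes a vanishing factor only if $c_{m+r}=c_{m-r}=0$. By (b) there are three possibilities.

*(i) $\mathcal X=\{0\}$.* Then $c_r=0$ for every unit $r$. The $\nu$ distinct values $\sin r\alpha$, together with 0, have commensurate differences, so (b) gives $q=8$ or $12$. For $q=8$ we recover the entry in the table. For $q=12$ we get $K\in2\pi\mathbb Z$, which puts $1$ in $\mathcal X$, a contradiction.

*(ii) $\mathcal X=\{0,\pm x\}$ with $x$ irrational.* Here $\bar E=\{0,\pm a\}$, and $c$ has no zero off $E$.

If $a$ is a unit, then $q\neq12$ and we take $a=1$. The arcs have length 1 or are symmetric of length $h-2$. This length equals $(q/4-1)+(q/4-1)$, a sum of units if $8\mid q$. Otherwise it equals $(q/4-4)+(q/4+2)$, again a sum of positive units. No arc is blocked.

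If $a$ is twice a unit modulo $h$, then $q\neq8$ and we take $\bar E=\{0,\pm2\}$. For $q=12$ all arcs have length 2 and are not blocked. For $q\ge16$, the second condition in (5) reads

$$2c_1c_3(c_3-c_1)=0.\tag{6}$$

Equality of $c_1$ and $c_3$ would make $(\sin3\alpha-\sin\alpha)/\sin2\alpha=\cos2\alpha/\cos\alpha$ rational. The conjugation $\alpha\to\alpha+\pi$ reverses the sign of this ratio, so it would vanish. That requires $q=8$, a contradiction.

For any other $a$, all sites are isolated. Indeed, $2a\equiv\pm2r\pmod h$ would make $a$ coprime to $q/4$, hence a unit or twice a unit modulo $h$. Test 3 then excludes a flat band.

*(iii) $\mathcal X$ is rational and contains a nonzero value.* Then $K\in2\pi\mathbb Z$, and $c$ is nonzero at every site with an irrational value. The sites with rational values are multiples of $q/\gcd(q,12)$. If this number is at least 3, all sites are isolated and Test 3 excludes a flat band. Three periods remain.

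- For $q=8$, all arcs have length 2 and an irrational midpoint, so none is blocked.
- For $q=12$ and $K\in4\pi\mathbb Z$, the arcs have length 1, or length 2 with an irrational midpoint. For the other $K$, they have length 3 and contain a zero of $c$. None is blocked.
- For $q=24$, $\bar E$ is $\{0,6\}$ or $\{0,\pm2,6\}$. The isolated sites have irrational neighbors, and the chain $0,\pm2$ is excluded by the argument following (6).

This completes the proof of Theorem 2.

The classification fixes the long-time dynamics. Outside the flat column, every band is analytic and nonconstant, so the spectrum is purely absolutely continuous. Theorem 1 also excludes linear bands, so each $\omega''$ has only zeros of finite order. Let $N$ be two plus the largest such order. The amplitudes $\langle m|U^T|m'\rangle$ are finite sums of integrals over $k$, with phase $k(m-m')-T\omega(k)$ and smooth weights. Van der Corput's lemma [15] therefore gives, for every finitely supported initial state,

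$$\sup_m|\psi_m(T)|\le \mathrm{const}\cdot T^{-1/N}.$$

This applies to $\sigma=1/3$ at every kick strength. The anti-resonant and partially flat states observed there in Ref. [4] are thus transients, whose central peaks decay at least as a power of time. Our results do not locate the associated dips in entropy, nor do they classify flat bands when the cosine carries a general phase offset.

The periods six and eight offer permanent trapping alongside ballistic motion, a coexistence known previously for the double kicked rotor [5]. Averaged over starting sites, at least one third and one half of the probability, respectively, lies in flat bands. Only the kick strength has to be tuned, since the construction works for every $J$ and for any translation-invariant hopping between opposite sublattices. These two families are therefore natural candidates for observation in cold-atom and photonic superlattices.

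---

[1] T. Kitagawa, E. Berg, M. Rudner, and E. Demler, Phys. Rev. B **82**, 235114 (2010).

[2] I. Dana, E. Eisenberg, and N. Shnerb, Phys. Rev. E **54**, 5948 (1996).

[3] A. Agarwala and D. Sen, arXiv:1608.05219.

[4] I. I. Satija and B. Sundaram, arXiv:1308.4066.

[5] H. Wang, D. Y. H. Ho, W. Lawton, J. Wang, and J. Gong, arXiv:1306.6128.

[6] I. Guarneri, arXiv:0902.3896.

[7] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Ch. II.

[8] W. Liu, arXiv:2306.16412.

[9] E. Borel, Acta Math. **20**, 357 (1897).

[10] W. M. Schmidt, *Diophantine Approximation* (Springer, 1980), Ch. II.

[11] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[12] S. Fishman, D. R. Grempel, and R. E. Prange, Phys. Rev. Lett. **49**, 509 (1982).

[13] L. C. Washington, *Introduction to Cyclotomic Fields* (Springer, 1997), Chs. 1–2.

[14] J. H. Conway and A. J. Jones, Acta Arith. **30**, 229 (1976).

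[15] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Ch. VIII.
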